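\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}

\title{A converse theorem for hypergeometric supercongruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Supercongruences for truncated hypergeometric series are usually derived from identities with free parameters. We prove a converse, for series of any fixed order and argument with lower parameters $1$, arbitrary rational upper parameters and arbitrary polynomial weights. Outside finitely many parameter vectors modulo integers, congruences that hold for a positive proportion of primes and Galois conjugates force the existence of a one-parameter deformation with a recurrence of less than the generic order. We deduce a local--global principle for telescoping. We also show that, in each order at least five, the divisibility found by Long and Ramakrishna occurs for only finitely many denominators.
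\end{abstract}

\maketitle

\section{Introduction}

Write $(a)_k=a(a+1)\cdots(a+k-1)$, and let $\langle a\rangle_p$ be the least non-negative residue of $a$ modulo a prime $p$. Strengthening a conjecture of Van Hamme \cite{Hamme}, Long and Ramakrishna \cite{LR} showed that
\begin{equation}\label{eq:LR}
\sum_{k=0}^{p-1}(6k+1)\frac{(\frac13)_k^6}{k!^6}\equiv
\begin{cases}
-p\,\Gamma_p(\frac13)^9 \pmod{p^6},&\text{if $p\equiv1\pmod 6$,}\\[4pt]
-\frac{10}{27}p^4\,\Gamma_p(\frac13)^9\pmod{p^6},&\text{if $p\equiv5\pmod 6$.}
\end{cases}
\end{equation}
Guo, Liu and Schlosser \cite{GLS} found similar divisibilities by $p^4$ for series with parameters $r/3$ and $r/5$, and Wang \cite{Wang} refined both of their theorems. Each of these proofs places the series in a family with free parameters for which an identity is available. So do Long's method \cite{Long}, the Wilf--Zeilberger (WZ) method \cite{Zu}, creative microscoping \cite{GuoZu}, and the local--global theorem of Pan, Tauraso and Wang \cite{PTW}.

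This paper asks whether such a family must exist. To answer, one has to show that all other truncated sums do \emph{not} vanish modulo many large primes. Results of this kind have only lately been obtained, for particular sums: see Matsusaka \cite{Mat} and Bachmann \cite{Bach} for harmonic sums, and Wang, Yi and Zhang \cite{WYZ} for the related problem of Ramanujan's $\tau(p)$. We know of no earlier converse for hypergeometric series with several parameters.

Fix $d\geqslant2$ and $z\in\Q^\times$. Put $n=d$ if $z\ne1$, and $n=d-1$ if $z=1$. For $x=(a_1,\dots,a_d)$ and $Q\in\Q[k]$, let
$$
T_x(k)=\frac{(a_1)_k\cdots(a_d)_k}{k!^d}z^k,\qquad
S_m(x,Q)=\sum_{k=0}^{m-1}Q(k)T_x(k),\qquad s(x)=\sum_i a_i .
$$
We call $x\in\Q^d$ \emph{non-resonant} if no $a_i$ is an integer and, when $z=1$, neither is $s(x)$. The pair $(x,Q)$ has a \emph{deformation of order at most $\rho$} if there are $V\in\Z^d\setminus\{0\}$ and $\widetilde Q\in\Q[u,k]$ with $\widetilde Q(0,k)=Q(k)$ such that $F(u,k)=\widetilde Q(u,k)T_{x+uV}(k)$ satisfies
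\begin{equation}\label{eq:tel}
\sum_{i=0}^{\rho}c_i(u)F(u+i,k)=G(u,k+1)-G(u,k).
\end{equation}
Here the $c_i\in\Q[u]$ are not all zero, $G/T_{x+uV}\in\Q(u,k)$, and $G(u,0)=0$. Order $n$ is always possible. Order $1$ gives a WZ pair, which is the mechanism behind the classical summation formulas and the Gamma evaluations of \cite{BF,Ebisu}.

For $1\leqslant e\leqslant n$ we study the congruences
\begin{equation}\label{eq:cong}
S_p(x,Q)\equiv S_{2p}(x,Q)\equiv\dots\equiv S_{ep}(x,Q)\equiv0\pmod{p^e},
\end{equation}
under the side condition
\begin{equation}\label{eq:range}
z\ne1\quad\text{or}\quad \langle a_1\rangle_p+\dots+\langle a_d\rangle_p>ep .
\end{equation}
For $e=1$, the primes excluded by \eqref{eq:range} are those at which $S_p(x,Q)\equiv0\pmod p$ for every $Q$ of degree less than $n$, by the Karlsson--Minton summation.

Let $N$ be the least common denominator of $x$. For each $j\in(\Z/N\Z)^\times$, choose any \emph{conjugate} $x_j\equiv jx\pmod{\Z^d}$ and any polynomial $Q_j\in\Q[k]$. The \emph{upper density} of a set $\mathcal S$ of pairs $(j,p)$ is
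$$
\limsup_{P\to\infty}\frac{\#\{(j,p)\in\mathcal S:p\leqslant P\}}{\varphi(N)\pi(P)} .
$$
Our main result is the following.

\begin{theorem}\label{thm:1}
Let $\varepsilon>0$, and let $x$ be non-resonant with denominator $N\geqslant N_0(d,z,\varepsilon)$. Consider the pairs $(j,p)$ for which $(x_j,Q_j)$ satisfies \eqref{eq:cong} and \eqref{eq:range} but has no deformation of order at most $n-e$. They have upper density at most $\varepsilon$.
\end{theorem}

The bound $N_0$ does not depend on the weights $Q_j$. Thus, for given $d$, $z$ and $\varepsilon$, only finitely many $x$ modulo $\Z^d$ carry congruences of density greater than $\varepsilon$ that no identity \eqref{eq:tel} explains. For $e=n-1$ the identity is a WZ pair. In particular, for ${}_2F_1(z)$ and ${}_3F_2(1)$, congruences modulo $p$ already force a WZ pair.

Deformable series occur for every $N$. If $z=-1$ and $x=(a,a)$, then $S_p(x,1)\equiv0\pmod p$ whenever $\langle-a\rangle_p$ is odd, and the deformation is Kummer's formula. Our second result excludes such families by an explicit condition. Put
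$$
\Delta_xR=z(k+a_1)\cdots(k+a_d)R(k+1)-k^dR(k).
$$
We say that $Q$ \emph{telescopes} if $Q=\Delta_xR$ with $R\in\Q[k]$. Then $S_m(x,Q)=m^dR(m)T_x(m)$, so $p^d\mid S_p(x,Q)$ for all large $p$. Throughout, $|\cdot|$ is the $\ell^1$-norm.

\begin{theorem}\label{thm:2}
Let $x$ have denominator $N\geqslant N_0(d,z,\varepsilon)$. Suppose that $m\cdot x\notin\Z$ for all $m\in\Z^d$ with $0<|m|\leqslant(\log N)^4$, and that no $Q_j$ telescopes at $x_j$. Then the pairs $(j,p)$ satisfying \eqref{eq:range} and
$$
S_p(x_j,Q_j)\equiv0\pmod p
$$
have upper density at most $\varepsilon$.
\end{theorem}

The hypothesis on $x$ fails for only $O(N^{d-1}(\log N)^{4d+4})$ classes of denominator $N$. Our third result returns to the very-well-poised series in \eqref{eq:LR} and \cite{GLS}.

\begin{theorem}\label{thm:3}
Let $d\geqslant3$ and $N\geqslant N_0(d,\varepsilon)$. The pairs $(r,p)$ with $0<r<N$, $\gcd(r,N)=1$ and
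\begin{equation}\label{eq:vwp}
\sum_{k=0}^{p-1}(2Nk+r)\frac{(\frac rN)_k^d}{k!^d}\equiv0\pmod{p^2}
\end{equation}
have upper density at most $2/d+\varepsilon$. For even $d$, their lower density is at least $2/d-\varepsilon$.
\end{theorem}

In \eqref{eq:LR} the extra divisibility holds for half of the primes. Since $2/d<1/2$ for $d\geqslant5$, a family \eqref{eq:vwp} of such an order can behave in this way for only finitely many $N$.

The proofs use the contiguous relations, in the language of polynomial reduction \cite{HMZ}. Let $y=(a_1,\dots,a_d)$ be non-resonant. The polynomial $\Delta_yk^i$ has degree $n+i$, with leading coefficient $z-1$ if $z\neq1$ and $i+s(y)$ if $z=1$. Hence $E_y=\Q[k]/\Delta_y\Q[k]$ has the basis $1,k,\dots,k^{n-1}$, and we identify it with $\Q^n$. Let $\one_i$ be the $i$th unit vector. Since
$$
(k+a_i)\Delta_{y+\one_i}R=\Delta_y\big((k+a_i)R\big),
$$
multiplication by $k+a_i$ induces a map $M_i(y)\colon E_{y+\one_i}\to E_y$. Its matrix is that of multiplication by $k+a_i$ modulo the polynomial $\Delta_y1$, so
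\begin{equation}\label{eq:det}
\det M_i(y)=\pm\frac{a_i^d}{z-1}\quad(z\neq1),\qquad
\det M_i(y)=\pm\frac{a_i^d}{s(y)}\quad(z=1).
\end{equation}
These maps commute. Composing them and their inverses gives isomorphisms $U(y,y')\colon E_y\to E_{y'}$ whenever $y-y'\in\Z^d$.

We need three lemmas. The first is a height estimate of $G$-function type, uniform in the parameters.

\begin{lemma}\label{lem:height}
Let $y,y'\in N^{-1}\Z^d$ be non-resonant with $y-y'\in\Z^d$, and let $H\geqslant\max(|y|,|y'|,N)$. Then $U(y,y')$ is a rational multiple of an integer matrix with entries of size $\exp(O_{d,z}(H\log N))$.
\end{lemma}

The second describes a form of Dwork's Frobenius map modulo $p$. Let $p>d$ be a prime at which $y$ is integral, $z$ is a unit, and $z-1$ is a unit or zero. Define $\beta_y\colon\F_p[k]\to\F_p[\xi]/(\xi^e)$ as the reduction of
$$
\mathcal B_y(Q)=\sum_{k=0}^{p-1}Q(\xi+k)\frac{(\xi+a_1)_k\cdots(\xi+a_d)_k}{(\xi+1)_k^d}z^k\in\Z_p[[\xi]].
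$$
It depends only on $y$ modulo $p$.

\begin{lemma}\label{lem:block}
{\rm(a)} We have $\beta_y(\Delta_yR)=0$ and $\beta_y((k+a_i)Q)=(\xi+a_i)\beta_{y+\one_i}(Q)$.

{\rm(b)} If the $a_i$ are units and \eqref{eq:range} holds, then $\beta_y$ is surjective on the polynomials of degree less than $n$.

{\rm(c)} For fixed non-resonant $y$, fixed $Q$ and all large $p$, the congruences \eqref{eq:cong} for $(y,Q)$ imply $\beta_y(Q)=0$.
\end{lemma}

The third is the key step. It is modelled on the theorem of Perelli and Zannier \cite{PZ} about slowly growing sequences that are periodic modulo primes (see \cite{Kup} for sets of primes of positive density). Its proof plays rank drops modulo many primes against the size of one determinant, as in \cite{Mat,Bach}.

\begin{lemma}\label{lem:key}
Let $1\leqslant e\leqslant n$, $0<\delta\leqslant1$ and $B=(C_n/\delta)^{6n+2}$, with $C_n$ a suitable constant. Let $A\in\mathrm{GL}_n(\Q(t))$, and let $\Omega$ consist of the sufficiently large integers in at least $\delta N$ residue classes modulo $N$. For $t\in\Omega$, let $w(t)\in\Z^n$ be primitive, with $w(t+N)$ proportional to $A(t)w(t)$ and $\log|w(t)|\leqslant t/B$.

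Suppose that, for arbitrarily large $P$, there are subspaces $Y_{p,\tau}\subset\F_p^n$ of codimension at least $e$, indexed by $p\leqslant P$ and $\tau\in\F_p$, such that
\begin{equation}\label{eq:hyp}
\sum_{\substack{p\leqslant P\\ w(t)\bmod p\,\in\,Y_{p,\,t\bmod p}}}\log p\geqslant\delta P
\qquad(t\in\Omega,\ t\leqslant BP).
\end{equation}
Then some $e$ independent linear forms over $\Q(t)$ vanish at $w(t)$ for all $t$ in an infinite arithmetic progression in $\Omega$.
\end{lemma}

The lemmas fit together because the lattice $\Z^d+\Z x$ contains a very short vector $v$. Along a line in the direction $v$ the parameters have period $p$ modulo every large prime $p$, while heights grow very slowly. This direction becomes the free parameter.

The lemmas are proved in Section~\ref{sec:lem} and the theorems in Sections~\ref{sec:1}--\ref{sec:3}. Section~\ref{sec:disc} describes what remains open.

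\section{Proofs of the lemmas}\label{sec:lem}

\begin{proof}[Proof of Lemma~\ref{lem:height}]
Pass through the coordinatewise minimum of $y$ and $y'$, and replace an inverse by an adjugate. This reduces us to $U=U(y+h,y)$ with $h\in\Z_{\geqslant0}^d$ and $|y|,|h|\leqslant2H$. The map $U$ is induced by multiplication with $\prod_i(k+a_i)_{h_i}$, and is a product of $|h|$ matrices $M_i(y'')$.

Let $c$ be a multiple of $d!$ and of the numerators and denominators of $z$ and, if $z\ne1$, of $z-1$. Put $\iota=1$ if $z=1$ and $\iota=0$ otherwise. Each matrix $cN^d(Ns(y''))^\iota M_i(y'')$ is integral, and in the basis $(k/H)^l$ its entries are $O(N^{d+1}H^{1+\iota})$. Their product $U^*$ is therefore an integer matrix with entries at most
$$
\exp\big((1+\iota)|h|\log H+O(H\log N)\big).
$$
We claim that, for $p\leqslant H$ with $p\nmid cN$, the entries of $U$ have valuation at least
\begin{equation}\label{eq:claim}
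\gamma_p-O(\log H/\log p),\qquad\text{where }\gamma_p=\sum_iv_p(h_i!).
\end{equation}
The numbers $Ns(y'')$ form a progression of length $|h|$ and difference $N$, so their product has valuation at least $\gamma_p$. By the estimates of Mertens and Chebyshev, $\sum_p\gamma_p\log p\geqslant|h|\log H-O(H\log N)$, and the errors in \eqref{eq:claim} contribute $O(H)$. Dividing $U^*$ by its content then proves the lemma.

To prove the claim, let $Q=k^l\prod_i(k+a_i)_{h_i}$ with $l<n$. Put $m=|h|+d$ and $s=s(y)$. Let $\mu$ be least such that $p^\mu$ exceeds $m+1$ and all $|N(s+i)|$ with $0\leqslant i\leqslant m$. Then $\mu\log p\ll\log H$. For $b\in\Z/p^\mu\Z$, let $\nu_b$ be the Gauss valuation of $\Q_p(k)$ in the variable $(k-b)/p^\mu$, and let $\nu=\min_b\nu_b$. Counting multiples of $p,\dots,p^\mu$ gives
\begin{equation}\label{eq:gauss}
v_p(i!)\leqslant\nu_b((k+\alpha)_i)\leqslant v_p(i!)+\mu\qquad(\alpha\in\Z_p,\ i\leqslant m+1).
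\end{equation}
Define $\Phi f=zk^{-d}\prod_i(k+a_i)\,f(k+1)$, so that $\Delta_y=k^d(\Phi-1)$, and put $g=Q/k^d$. By \eqref{eq:gauss}, $\nu(g)\geqslant\gamma_p-d\mu$, and $\nu(\Phi^if)\geqslant\nu(f)-d\mu$ for $i\leqslant m$. We shall find a rational function $f$, with poles only at integers, such that
\begin{equation}\label{eq:f}
\deg\big((\Phi-1)f-g\big)<n-d,\qquad \nu(f)\geqslant\gamma_p-(2d+1)\mu .
\end{equation}

If $z\ne1$, then $z-\Phi$ lowers degrees, and $f=\sum_{i<m}(z-1)^{-i-1}(z-\Phi)^ig$ works.

If $z=1$, put $\theta f=(\Phi-1)(kf)$. The operator $\theta-(s+i+1)$ maps functions of degree at most $i$ to functions of degree at most $i-1$. Let $\Pi$ be the polynomial of degree at most $m$ with $\Pi(s+i)=1/(s+i)$ for $0\leqslant i\leqslant m$. Then $f=k\,\Pi(\theta)g$ satisfies the first part of \eqref{eq:f}. The polynomial $p^\mu\Pi$ is $p$-integral at $m+1$ consecutive points of $\Z_p$, so $p^\mu\Pi(\theta)$ is a $\Z_p$-combination of the operators $(\theta)_i/i!$ with $i\leqslant m$. The relation $k\Phi=\Phi\circ(k-1)$ gives, by induction,
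$$
\frac{(\theta)_i}{i!}\,g=(\Phi-1)^i\left(\binom ki g\right).
$$
The second part of \eqref{eq:f} follows.

Let $R$ be the polynomial part of $f$. Since $(\Phi-1)(f-R)$ has degree less than $n-d$, the polynomial $Q-\Delta_yR$ has degree less than $n$. It is thus a column of $U$. Let $f_b$ be the sum of the polar parts of $f$ at the poles congruent to $b$ modulo $p^\mu$. Then $f_b$ expands in negative powers of $(k-b)/p^\mu$, and $f-f_b$ in non-negative powers. Hence $\nu_{b'}(f_b)\geqslant\nu_b(f_b)\geqslant\nu_b(f)$ for all $b'$, and so $\nu(R)\geqslant\nu(f)$. The values of $Q-\Delta_yR$ at $0,\dots,n-1$ therefore satisfy \eqref{eq:claim}. Since $p>d$, so do its coefficients.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
(a) Telescoping and the congruence $(\xi+a_i)_p\equiv\xi^p-\xi$ give
\begin{equation}\label{eq:exact}
\mathcal B_y(\Delta_yR)\equiv(z-1)\xi^dR(\xi)\pmod p,
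\end{equation}
and $e\leqslant d$. The second identity holds term by term.

(b) Let $z\ne1$. If $Q$ vanishes to order $e$ at $1,\dots,p-1$, then $\beta_y(Q)=Q(\xi)$. So $\beta_y$ is surjective, and by (a) the degree of $Q$ can be reduced below $n$.

Let $z=1$. Put $f(k)=\prod_i(k+1)_{\langle a_i\rangle_p-1}$ and $\Tr g=\sum_{k\in\F_p}g(\xi+k)\in\F_p[\xi^p-\xi]$. Then $f(0)\not\equiv0$ and
\begin{equation}\label{eq:trace}
\mathcal B_y(Q)\equiv\Tr(Qf)/f(\xi)\pmod p.
\end{equation}
The power sums over $\F_p$ show that $\deg\Tr g\leqslant\deg g-p+1$, with equality if $\deg g\equiv-1\pmod p$. The polynomials $\Tr(Qf)$ form an ideal of $\F_p[\xi^p-\xi]$. They have no common zero, because $f$ does not vanish on a whole coset of $\F_p$ in $\overline\F_p$. Hence the ideal is the whole ring.

Given $\Psi\in\F_p[\xi^p-\xi]$ of degree at most $(e-1)p$ in $\xi$, take $Q$ of least degree with $\Tr(Qf)=\Psi$. Suppose that $\deg Q=n+i$ with $i\geqslant0$. By \eqref{eq:exact} and minimality, $i+s(y)\equiv0$. Then $\deg(Qf)=i+\sum_l\langle a_l\rangle_p-1\equiv-1$, and \eqref{eq:range} gives $\deg\Psi>(e-1)p$, a contradiction. So $\deg Q<n$. These $\Psi$ cover $\F_p[\xi]/(\xi^e)$.

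(c) For $0\leqslant l<e$ we have $S_{(l+1)p}-S_{lp}=T_y(lp)\,\mathcal B_y(Q)|_{\xi=lp}$. For large $p$, each $(a_i)_{lp}$ has valuation exactly $l$, so $T_y(lp)$ is a unit. Writing $\mathcal B_y(Q)=\sum b_i\xi^i$, we get $\sum_{i<e}b_ip^il^i\equiv0\pmod{p^e}$ for $0\leqslant l<e$. The Vandermonde matrix is invertible over $\Z_p$, so $p\mid b_i$ for $i<e$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Suppose that the conclusion fails. We discard finitely many elements of $\Omega$ whenever convenient. In particular, $A$ is regular and invertible on $\Omega$. With $C'$ large in terms of $n$, put
$$
D_0=\lceil C'\delta^{-3}\rceil,\quad r=\binom{2D_0+n-1}{n-1},\quad
\gamma=\frac{\delta}{2r(D_0+1)},\quad K=\frac{2r}\gamma .
$$
Then $K\ll_n\delta^{2-6n}$, and we can choose $C'$ and then $C_n$ so that
\begin{equation}\label{eq:const}
\delta^2D_0\geqslant36\log r\,\log3K,\qquad \delta B\geqslant16D_0K.
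\end{equation}

\emph{Step 1: choice of a degree.}
Let $I\subset\Q(t)[X_1,\dots,X_n]$ be the ideal generated by the forms $F$ with $F(t,w(t))=0$ for all large $t\in\Omega$. Let $h(D)$ be the dimension of the quotient in degree $D$. If removing at most $\gamma N$ classes from $\Omega$ lowers $h(D)$ for some $D\in[D_0,2D_0]$, remove them. This happens at most $r(D_0+1)$ times, so $\Omega$ remains non-empty. Afterwards:
\begin{itemize}
\item[$(*)$] a form of degree $D\in[D_0,2D_0]$ that vanishes eventually on all but at most $\gamma N$ classes of $\Omega$ belongs to $I$.
\end{itemize}
Since $1\leqslant h(D)\leqslant r$, there is $D\in(D_0,2D_0]$ such that $h=h(D)$ and $h'=h(D-1)$ satisfy $h/h'\leqslant r^{1/D_0}$. Thus
\begin{equation}\label{eq:hilb}
h-h'\leqslant h\log r/D_0 .
\end{equation}
Choose monomials $m_1,\dots,m_h$ that form a basis modulo $I$ in degree $D$, and likewise a monomial basis in degree $D-1$.

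\emph{Step 2: non-zero-divisors.}
Let $\mathbb K$ be an algebraic closure of $\Q(t)$, and extend $t\mapsto t+N$ to an automorphism of $\mathbb K$ over $\overline\Q$. The automorphism $\phi F=F(t+N,A(t)X)$ preserves the radical ideal $I\mathbb K[X]$, so some power $\phi^f$ fixes each of its minimal primes. Let $\Lambda$ be the space of linear forms in one of them.

The field of definition of $\Lambda$ over $\overline\Q(t)$ is a finite extension stable under $t\mapsto t+fN$. Its finite branch points form a finite set invariant under translation, so there are none. Hence $\Lambda$ is defined over $\overline\Q(t)$. There is a form $G\notin I\mathbb K[X]$ with $G\Lambda\subset I\mathbb K[X]$, and by linear algebra we may take $G$ over $\overline\Q(t)$.

For infinitely many $t\in\Omega$ we have $G(t,w(t))\ne0$. At such a $t$, if it is large, a basis of $\Lambda$ vanishes at $w(t)$. Since $\phi^f\Lambda=\Lambda$, it also vanishes at $t+fN,t+2fN,\dots$. Expanding its coefficients in a basis of a number field gives at least $\dim\Lambda$ independent forms over $\Q(t)$ vanishing on this progression. Therefore $\dim\Lambda<e$. It follows that every $e$-dimensional space of linear forms over $\mathbb K$ contains a non-zero-divisor modulo $I$.

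\emph{Step 3: rank modulo $p$.}
For a linear form $\sigma$, let $C(t,\sigma)$ be the $h'\times h$ matrix of multiplication by $\sigma$ from degree $D-1$ to degree $D$, modulo $I$. The $e$-dimensional spaces on which all its minors of size $h'$ vanish identically form a closed subscheme of a Grassmannian over a localization of $\Z[t]$. By Step 2 its generic fibre is empty. By properness, there is a non-zero $g\in\Z[t]$ with the following property. If $g(\tau)\not\equiv0\pmod p$, then $C(\tau,\cdot)$ is defined modulo $p$, and every $e$-dimensional space over $\overline\F_p$ contains a $\sigma$ for which $C(\tau,\sigma)$ has rank $h'$.

For such $\tau$, take $\sigma$ vanishing on $Y_{p,\tau}$. The vectors $(m_b(w(t)))_b$ with $t\equiv\tau$ and $w(t)\bmod p\in Y_{p,\tau}$ lie in the kernel of $C(\tau,\sigma)$. So they span a space of dimension at most $h-h'$ modulo $p$.

\emph{Step 4: rank over $\Q$.}
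We claim that, for large $L$, the integer matrix with entries
\begin{equation}\label{eq:matrix}
\binom tl\,m_b(w(t)),
\end{equation}
with rows $t\in\Omega$, $t\leqslant KL$, and columns $0\leqslant l<L$, $1\leqslant b\leqslant h$, has rank $hL$. The argument is a difference version of Shidlovskii's lemma.

Otherwise some non-zero $F=\sum_bP_b(t)m_b$ with $\deg P_b<L$ vanishes at all these points. The $\Q(t)$-span of the forms $\phi^iF$, $i\geqslant0$, has a basis $F,\dots,\phi^{\rho-1}F$ with $\rho\leqslant r$. After clearing a denominator independent of $F$ and $L$, its coefficient matrix has a non-zero maximal minor $\Theta(t)$ of degree at most $rL+O(1)$.

Let $t\in\Omega$ with $t\leqslant KL-rN$ and $\Theta(t)\ne0$. The basis vanishes at $(t,w(t))$, and by Cramer's rule so does every $\phi^iF$. Thus $F$ vanishes eventually on the class of $t$. Each class on which this fails contains $KL/N-O(1)$ zeros of $\Theta$. As $r/K=\gamma/2$, there are at most $\gamma N$ such classes. By $(*)$ we get $F\in I$, contrary to the choice of the $m_b$.

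\emph{Step 5: the contradiction.}
Take a large $P$ satisfying \eqref{eq:hyp}, and put $L=\lfloor\delta P/(8\log3K)\rfloor$ and $M=hL$. Then $KL\leqslant BP$. Let $\mathcal D\ne0$ be an $M\times M$ minor of \eqref{eq:matrix}. By \eqref{eq:const},
$$
\log|\mathcal D|\leqslant M\big(\log M+L\log3K+DKL/B\big)\leqslant(\delta/4+o(1))MP .
$$
Let $M_p$ count its rows $t$ with $w(t)\bmod p\in Y_{p,\,t\bmod p}$. For $L\leqslant p\leqslant P$, the binomial coefficients in \eqref{eq:matrix} depend modulo $p$ only on $t$ modulo $p$. Step 3 therefore gives
$$
v_p(\mathcal D)\geqslant M_p-p(h-h')-h\deg g .
$$
Sum over these primes with weight $\log p$, and use \eqref{eq:hyp}, \eqref{eq:hilb} and \eqref{eq:const}. We obtain
$$
\log|\mathcal D|\geqslant M(\delta P-2L)-\frac{hP^2\log r}{D_0}-O(P)\geqslant(\delta/2-o(1))MP,
$$
which is incompatible with the upper bound.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:1}

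We may assume $\varepsilon<1$. Put $\delta=\varepsilon\varphi(N)/(12N)$. Since $N/\varphi(N)\ll\log\log N$, the constant in Lemma~\ref{lem:key} satisfies
\begin{equation}\label{eq:B}
B=o(\log N)\qquad(N\to\infty).
\end{equation}
We first show that most congruences survive long shifts of the parameters.

\begin{lemma}\label{lem:shift}
Let $N\geqslant N_0(d,z,\varepsilon)$, and let $J$ be a set of indices for which $Q_j$ does not telescope. Suppose that the pairs $(j,p)$ with $j\in J$ satisfying $\beta_{x_j}(Q_j)=0$ and \eqref{eq:range} have upper density greater than $\varepsilon$. Then there are $J'\subset J$ with $\#J'\geqslant2\delta N$, and arbitrarily large $P$, with the following property.

Let $j\in J'$ and $y\in x_j+\Z^d$ with $|y-x_j|\leqslant P/\log N$. Let $w$ be a primitive integer multiple of $U(x_j,y)Q_j$. Then the primes $p\in[\varepsilon P/4,P]$ for which $\beta_y$ is surjective on $\F_p^n$ and $\beta_y(w)=0$ satisfy $\sum\log p\geqslant\delta P$.
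\end{lemma}

\begin{proof}
For arbitrarily large $P$ there are at least $\varepsilon\varphi(N)\pi(P)$ such pairs with $p\leqslant P$. Discard those with $p<\varepsilon P/4$. Put $\vartheta=4/(\varepsilon\log N)$. Also discard $(j,p)$ if $\ell(x_j)+i\equiv0\pmod p$ for some integer $|i|\leqslant\vartheta p$, where $\ell$ is a coordinate or, when $z=1$, the sum $s$.

To count the latter pairs, write $\ell(x_j)=b/N'$ in lowest terms, so that $1<N'\mid N$. If $b+iN'=pb'$ and $p$ is large, then $0<|b'|\leqslant2\vartheta N'$. For given $p$, this confines $b$ to at most $4\vartheta N'$ classes modulo $N'$. As $j$ varies, $b$ is equidistributed in $(\Z/N'\Z)^\times$. The proportion of indices discarded is thus at most $4(d+1)\vartheta N/\varphi(N)<\varepsilon/4$.

At least $\varepsilon\varphi(N)\pi(P)/3$ pairs remain. Hence at least $\varepsilon\varphi(N)/6$ indices retain at least $\varepsilon\pi(P)/6$ primes each, and for each such index $\sum\log p\geqslant\delta P$. Along a subsequence of $P$, these indices form a fixed set $J'$.

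For a retained pair, \eqref{eq:det} shows that all matrices $M_i$ on a shortest path from $x_j$ to $y$ lie in $\mathrm{GL}_n(\Z_p)$. The factors $\xi+a_i$ on this path are units. The class of $Q_j$ is non-zero modulo large $p$. The assertion now follows from Lemma~\ref{lem:block}(a) and (b).
\end{proof}

For $V\in\Z^d\setminus\{0\}$, the matrix $U(x+uV,x+(u+1)V)$ belongs to $\mathrm{GL}_n(\Q(u))$. A subspace $W\subset\Q(u)^n$ is \emph{stable} along $x+uV$ if this matrix carries $W$ to its image under $u\mapsto u+1$. The \emph{fibre} $W(u_0)$ consists of the values at $u_0$ of the elements of $W$ regular there.

\begin{proposition}\label{prop}
Under the hypotheses of Lemma~\ref{lem:shift}, let $v\in\Z^d+\Z x$ satisfy $0<|v|\leqslant(\log N)^{-2}$. Then there are $j\in J$, a positive integer multiple $V$ of $Nv$, and a stable subspace $W$ along $x_j+uV$, such that $\dim W\leqslant n-e$ and $W(0)$ contains the class of $Q_j$.
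\end{proposition}

\begin{proof}
Write $v\equiv j_1x\pmod{\Z^d}$. By averaging, there is $j_0$ such that $j(t)=j_0+tj_1$ lies in $J'$ for at least $2\delta N$ classes $t$ modulo $N$. Let $\Omega$ consist of the large integers in these classes. Put $y(t)=j_0x+tv$ and $A(t)=U(y(t),y(t+N))$. Let $w(t)$ be a primitive integer multiple of $U(x_{j(t)},y(t))Q_{j(t)}$.

For large $t$, Lemma~\ref{lem:height} gives $\log|w(t)|\ll_{d,z}t|v|\log N$, the fixed heights of the $Q_j$ being absorbed. So $\log|w(t)|\leqslant t/B$ by \eqref{eq:B}. Likewise, $|y(t)-x_{j(t)}|\leqslant P/\log N$ for $t\leqslant BP$ and large $P$. Let $Y_{p,\tau}$ be the kernel of $\beta_{y(\tau)}$ on $\F_p^n$ when this map is defined and surjective, and let $Y_{p,\tau}=0$ otherwise. Lemma~\ref{lem:shift} gives \eqref{eq:hyp}.

Lemma~\ref{lem:key} now provides a progression, whose difference $f$ we may take divisible by $N$. Consider all linear forms over $\Q(t)$ that vanish at $w(t)$ for large $t$ in this progression. Their common kernel has dimension at most $n-e$ and is stable under the shift by $f$. Its fibre at a large member $t_1$ of the progression contains $w(t_1)$. Put $t=t_1+fu$, $V=fv$ and $j=j(t_1)$. Applying $U(y(t_1)+uV,x_j+uV)$, which is regular and invertible at $u=0$, gives $W$.
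\end{proof}

We can now prove the theorem. Let $J$ be the set of $j$ for which $(x_j,Q_j)$ has no deformation of order at most $\rho=n-e$. These $Q_j$ do not telescope, since $\Delta_{x_j}R$ has the deformation $\Delta_{x_j+uV}R$ of order $0$. If the theorem fails, then Lemma~\ref{lem:block}(c) gives the hypotheses of Lemma~\ref{lem:shift}.

Two of the $N$ multiples of $x$ in $\mathbb R^d/\Z^d$ are at distance $O(N^{-1/d})$. This supplies a vector $v$ for Proposition~\ref{prop}, and we obtain $j\in J$, $V$ and $W$. Choose an element of $W$, polynomial in $u$, whose value at $0$ is the class of $Q_j$. Adding a suitable $\Delta_{x_j+uV}R$, we represent it by $\widetilde Q(u,k)$ with $\widetilde Q(0,k)=Q_j(k)$.

Put $y=x_j+uV$, and choose $h\in\Z^d$ with $h+iV\geqslant0$ for $0\leqslant i\leqslant\rho$. Up to a factor in $\Q(u)^\times$, the quotient $F(u+i,k)/T_{y-h}(k)$ is a polynomial in $k$ representing $U(y+iV,y-h)\widetilde Q(u+i,\cdot)$. These $\rho+1$ classes lie in $U(y,y-h)W$, so they are linearly dependent over $\Q(u)$. Hence
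$$
\sum_{i=0}^\rho c_i(u)F(u+i,k)=T_{y-h}(k)\,\Delta_{y-h}R
$$
for some $R\in\Q(u)[k]$. This is \eqref{eq:tel} with $G=k^dR\,T_{y-h}$, contradicting $j\in J$. \qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:2}

We choose the short vector so that no proper stable subspace exists. For $\alpha\in\mathbb R_{>0}^d$, the polynomial
$$
\psi_\alpha(\kappa)=z(\kappa+\alpha_1)\cdots(\kappa+\alpha_d)-\kappa^d
$$
has degree $n$. Let $V$ have positive integer entries, and use the basis $\kappa^l=(k/u)^l$ along $x+uV$. As $u\to\infty$, the matrix $u^{-1}M_i$ tends to multiplication by $\kappa+V_i$ on $\mathcal A_V=\Q[\kappa]/(\psi_V)$. Consequently, if $W$ is stable, its fibre at infinity in this basis satisfies
\begin{equation}\label{eq:infty}
\lambda_VW(\infty)=W(\infty),\qquad\text{where }\lambda_V=\prod_i(\kappa+V_i)^{V_i}\in\mathcal A_V .
\end{equation}
If $\mathcal A_V$ is a field generated by $\lambda_V$, then $W$ must be zero or the whole space. We arrange this by one real condition and one congruence condition.

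\emph{The real condition.} Take $\alpha_i=\omega^i$ with $\omega>0$ small. The product $\prod_i(1+\alpha_i\eta)$ is large and of sign $(-1)^l$ at $\eta=-\omega^{-l-1/2}$, for $1\leqslant l\leqslant d$. It is also large and positive for large $\eta>0$. So it equals $1/z$ at $d$ distinct real points. Putting $\kappa=1/\eta$, we see that $\psi_\alpha$ has $n$ simple real roots, and the same holds for nearby $\alpha$.

For a root $\kappa=\kappa(\alpha)$, implicit differentiation gives
$$
\frac{\partial}{\partial\alpha_i}\sum_l\alpha_l\log|\kappa+\alpha_l|=1+\log|\kappa+\alpha_i| .
$$
When $\alpha_1\ne\alpha_2$, two distinct real roots cannot have the same distances from both $-\alpha_1$ and $-\alpha_2$. So these gradients are distinct. Hence there is a non-empty open cone $\mathcal C$, depending only on $d$ and $z$, on which $\prod_l|\kappa+\alpha_l|^{\alpha_l}$ takes $n$ distinct values at the roots.

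\emph{The congruence condition.} The polynomial $\psi_\alpha(\kappa)$ has degree one in $\alpha_1$, with coprime coefficients. It is therefore irreducible over $\Q(\alpha)$, and the $V\in\Z^d$ for which $\psi_V$ is reducible form a thin set $\mathcal T$. For any thin set there is a number field such that, for every large prime $\ell$ splitting completely in it, the set misses some residue class modulo $\ell$ (see \cite[Section~3.6]{Serre}). These primes have positive density, so one of them satisfies $\ell\nmid N$ and $\ell\ll\log N$.

Put $\mathcal L=\Z^d+\Z x$. The lattice $N\mathcal L\subset\Z^d$ surjects onto $\F_\ell^d$. Hence there is a coset of $\ell\mathcal L$ in $\mathcal L$ whose elements $v$ all satisfy $Nv\notin\mathcal T$. The dual of $\mathcal L$ is $\{m\in\Z^d:m\cdot x\in\Z\}$, which has no non-zero vector of norm at most $(\log N)^4$. By the transference theorem \cite[Chapter~XI]{Cassels}, the covering radius of a lattice times the minimum of its dual is $O_d(1)$. The covering radius of $\ell\mathcal L$ is thus $O((\log N)^{-3})$. For large $N$, our coset therefore contains a vector $v\in\mathcal C$ with $|v|\leqslant(\log N)^{-2}$.

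For every positive multiple $V$ of $Nv$, the algebra $\mathcal A_V$ is a field in which $\lambda_V$ has $n$ distinct conjugates. Also, $x$ is non-resonant once $(\log N)^4\geqslant d$. If the theorem failed, Proposition~\ref{prop} with $e=1$ would give a stable subspace $W$ with $0<\dim W<n$. This contradicts \eqref{eq:infty}. \qed

\section{Proof of Theorem \ref{thm:3}}\label{sec:3}

Here $z=1$, $e=2$ and $N>d$. We write $a$ for the vector $(a,\dots,a)$, and take $Q_r=2k+a$ at $a=r/N$. Call a polynomial \emph{odd} or \emph{even} according to its parity in $k+a/2$. The substitution $k\mapsto-a-k$ preserves $\Delta_a\Q[k]$. So $E_a$ has an odd part $E_a^-$, spanned by the odd powers of $k+a/2$ of degree less than $n$. In $E_a$ we have
$$
U(a+2,a)Q=(k+a)^d(k+a+1)^dQ(k)=k^d(k+a)^dQ(k-1).
$$
Hence shifts of $a$ by even integers preserve the odd part.

\emph{Step 1: for large $p$, the congruence \eqref{eq:vwp} implies $\beta_a(Q_r)=0$.}
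Put $\nu=\langle-a\rangle_p$. The polynomial $f$ in \eqref{eq:trace} has parity $(-1)^{d\nu}$, and $\Tr g$ has the same parity in $\xi$ as $g$ has in $k+a/2$. If $d\nu$ is odd, then $\Tr(Q_rf)$ is even. Its constant term is $f(0)S_p(a,Q_r)\equiv0$, which proves the assertion.

If $d\nu$ is even, then $\Tr(Q_rf)$ is odd. Let $H_m$ be the harmonic numbers, and put
$$
\tau_k=\frac{(-\nu)_k^d}{k!^d}=\tau_{\nu-k},\qquad
\Sigma=\sum_{k=0}^\nu\tau_k\big(1+d(2k-\nu)H_{\nu-k}\big).
$$
As a polynomial in $a$, the sum $\sum_{k\leqslant\nu}(2k+a)T_a(k)$ vanishes at $-\nu$ and has derivative $\Sigma$ there. The terms with $\nu<k<p$ are divisible by $p^d$. Hence $S_p(a,Q_r)\equiv(a+\nu)\Sigma\pmod{p^2}$, where $v_p(a+\nu)=1$. Since $H_{p-1-m}\equiv H_m$, the coefficient of $\xi$ in $\Tr(Q_rf)/f(0)$ is
$$
\sum_{k=0}^\nu\tau_k\big(2+d(2k-\nu)(H_{\nu-k}-H_k)\big)=2\Sigma .
$$
So in this case \eqref{eq:vwp} is equivalent to $\beta_a(Q_r)=0$.

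\emph{Step 2: the pairs violating \eqref{eq:range}.}
We have $\langle r/N\rangle_p=(r+pr')/N$, where $r'$ runs with $r$ through the reduced residues in $(0,N)$. These are equidistributed as $N\to\infty$. For large $N$ and $p$, the proportion of $r$ with $d\langle a\rangle_p\leqslant2p$ is therefore within $\varepsilon/2$ of $2/d$.

For these pairs $\deg(Q_rf)<2p-1$, so $\Tr(Q_rf)$ is constant. When $d$ is even it is also odd, hence zero, and \eqref{eq:vwp} holds by Step 1. This proves the lower bound. It remains to show that the pairs satisfying both \eqref{eq:vwp} and \eqref{eq:range} have upper density at most $\varepsilon/2$.

\emph{Step 3: stable subspaces.}
Consider the proper subspaces $W$ of the odd part over $\Q(a)$ that are stable under $a\mapsto a+2f$ for some $f\geqslant1$. Take $u=a/2$ and $V=(2,\dots,2)$ in Section~\ref{sec:2}. The roots of $\psi_V$ are $\kappa=2/(\zeta-1)$ with $\zeta^d=1\ne\zeta$. Inverting $\zeta$ changes the sign of $\kappa+1$, and $|\lambda_V|=(2/|\zeta-1|)^{2d}$. So the eigenvalues of $\lambda_V$ on the odd part of $\mathcal A_V$ have distinct absolute values. Thus $W(\infty)$, which is stable under $\lambda_V^f$, is a sum of eigenlines over $\mathbb C$.

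Moreover, $W(\infty)$ determines $W$. Indeed, suppose that $W'(\infty)=W(\infty)$, and that the natural map from $W'$ to the quotient by $W$ is non-zero. Its leading coefficient at infinity would intertwine the actions of a power of $\lambda_V$ on $W(\infty)$ and on the quotient. These have no common eigenvalue, so this is impossible.

There are thus only finitely many $W$. None contains $2k+a$, since $\kappa+1$ has a non-zero component on every eigenline. Hence $2k+a$ lies in a fibre $W(a)$ only when $a$ belongs to a finite set depending on $d$. Let $J$ consist of the $r$ for which $r/N$ is outside this set.

\emph{Step 4: conclusion.}
Suppose that the bound required in Step 2 fails. For large $N$, Step 1 lets us apply Lemma~\ref{lem:shift} to $J$, with $\varepsilon/4$ in place of $\varepsilon$. At least $\delta N$ members of $J'$ have the same parity. Let $r_0$ be one of them, and put $a(t)=(r_0+2t)/N$. Each of these members $r$ determines one class of $t$ modulo $N$ on which $a(t)\in r/N+2\Z$. On this class, let $w(t)$ be the primitive coordinate vector of $U(r/N,a(t))Q_r$ in the basis of odd powers of $k+a(t)/2$.

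The change of basis is unipotent over $\Z[1/(2N)]$ and alters logarithmic heights by $O(\log t)$. So Lemma~\ref{lem:height} gives $\log|w(t)|\ll t(\log N)/N$ for large $t$. By \eqref{eq:trace} and parity, $\beta_{a(t)}$ maps the even polynomials into a line. Whenever it is surjective, its kernel on the odd part therefore has codimension at least one.

We may thus apply Lemma~\ref{lem:key} to the odd part, with codimension $1$. As in the proof of Proposition~\ref{prop}, we find $r\in J$ and a subspace $W$ as in Step 3 with $Q_r\in W(r/N)$. This contradicts the definition of $J$. \qed

\section{Discussion}\label{sec:disc}

Our theorems require a large denominator, and they average over conjugates. Both features are essential to the proof, since the conjugates supply the closely spaced points on the line. We therefore obtain nothing about an individual series with a small denominator, such as \eqref{eq:LR}. For $e\geqslant2$, Theorem~\ref{thm:1} also uses the lengths $p,\dots,ep$. In Theorem~\ref{thm:3} the well-poised symmetry made the single length $p$ sufficient, and we do not know whether this is so in general.

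The factor $\log N$ in Lemma~\ref{lem:height} forces us to use vectors whose length tends to zero, and hence to exclude more and more linear relations in Theorem~\ref{thm:2}. We expect that finitely many are enough, as in the Manin--Mumford theorem.

\begin{conjecture}
Theorem~\ref{thm:2} remains true when $(\log N)^4$ is replaced by a constant depending only on $d$, $z$ and $\varepsilon$.
\end{conjecture}

We also expect an individual form of Theorem~\ref{thm:3} for the orders beyond Whipple's transformation.

\begin{conjecture}
Let $d\geqslant7$, and let $r/N\in(0,1)$ be in lowest terms with $N\nmid d$. The primes $p$ that satisfy $d\langle r/N\rangle_p>2p$ and \eqref{eq:vwp} have density zero.
\end{conjecture}

\end{document}
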